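\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[bookmarks=false,colorlinks,allcolors=blue]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Factorially many 4AP-free permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $n^{\Theta(n)}$ permutations of $\{1,\dots,n\}$ have no monotone
four-term arithmetic progression. More generally, the number of permutations
with no monotone homothetic copy of a fixed finite set of integers is
$2^{\Theta(n)}$ if the set has three elements, and $n^{\Theta(n)}$ if it has more.
\end{abstract}

\maketitle

Davis, Entringer, Graham, and Simmons~\cite{DEGS} proved that at least $2^{n-1}$
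permutations of $[n]=\{1,\dots,n\}$ have no increasing or decreasing three-term
arithmetic progression (3AP) as a subsequence. Write $\theta_k(n)$ for the number
of $k$AP-free permutations of $[n]$. Sharma~\cite{Sharma} showed that
$\theta_3(n)\le2.7^n/21$ for $n\ge11$, so $\theta_3$ grows exponentially; see
LeSaulnier--Vijay~\cite{LV} and Ho~\cite{Ho3} for finer results. For $k\ge4$,
Geneson~\cite[\S4]{Geneson} obtained exponential lower bounds from the inequality
$\theta_k((k-1)n)\ge(k-1)!\,\theta_k(n)^{k-1}$, and extended them to certain
progressions with unequal gaps. Goh and Zhao~\cite{GZ} list the enumeration of
$k$AP-free orderings among their open problems. As far as we know, it has not
been decided for any $k\ge4$ whether $\theta_k(n)$ is exponentially bounded.

We show that it never is. In fact we determine the order of magnitude of
$\log\theta_k(n)$, and do the same for progressions with any prescribed gaps.

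Let $F$ be a finite set of integers. A \emph{copy} of $F$ is a set of integers of
the form $a+tF$ with $t>0$. Call a permutation \emph{$F$-free} if no copy of $F$
occurs in it in increasing or in decreasing order, and let $\theta_F(n)$ count
the $F$-free permutations of $[n]$. Thus $\theta_k=\theta_{\{0,1,\dots,k-1\}}$.

\begin{theorem}
Let $F$ be a finite set of integers.
\begin{enumerate}
\item[(a)] If $|F|\ge4$, there are constants $\gamma,c>0$ such that
$\theta_F(n)\ge(cn^\gamma)^n$ for all $n\ge1$. For $k$-term arithmetic
progressions one may take
$$
\gamma=\Bigl(1-\frac1p\Bigr)\log_p(p-1),
$$
where $p$ is any odd prime less than $k$. Moreover,
$\theta_4(n)\ge(n^{0.42}/11)^n$.
\item[(b)] If $|F|=3$, there is a constant $C$ such that
$2^{n-1}\le\theta_F(n)\le C^n$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

Since $\theta_F(n)\le n!$, it follows that $\log\theta_F(n)$ has order $n\log n$
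when $|F|\ge4$, and order $n$ when $|F|=3$. The displayed exponent is at least
$1-1/p-1/(p\log p)$, so the prime number theorem gives
$$
\liminf_{n\to\infty}\frac{\log\theta_k(n)}{\log n!}\ge1-\frac{1+o(1)}k
\qquad(k\to\infty).
$$
We do not determine the best exponent for a fixed $k$.

After translating and rescaling, we may assume that $\min F=0$ and $\gcd F=1$.
Then $a$ and $t$ are integers in every copy $a+tF$. Throughout, we put
$D=\max F$.

The lower bound comes from comparing integers digit by digit in base $D$,
starting with the least significant digit. In base $2$ this is the parity
construction of~\cite{DEGS} and the order of Ardal--Brown--Jungi\'c~\cite{ABJ};
the argument by the lowest differing digit that we adapt is written out
in~\cite{Ho4}. Geneson's inequality is the analogue in base $k-1$. The new point
is that, once $F$ has four elements, some digits need not be told apart. This
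leaves polynomially large sets of tied integers, each of which can be ordered
arbitrarily.

Identify the digits $0,\dots,D-1$ with the residues modulo $D$. Call a coloring
$\chi\colon\ZZ/D\ZZ\to\ZZ$ \emph{separating} if $\chi$ is nonconstant on $a+tF$
for all residues $a$ and $t\ne0$. Let $w(d)$ be the number of digits having the
same color as $d$, and put
$$
\gamma(\chi)=\frac1D\sum_{d=0}^{D-1}\log_D w(d).
$$

\begin{lemma}\label{lem:ties}
If $\chi$ is separating and $\gamma=\gamma(\chi)$, then
$\theta_F(n)\ge(n/D^3)^{\gamma n}e^{-n}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We permute $\{0,\dots,n-1\}$ instead of $[n]$. Give the integer
$x=\sum_{i\ge0}x_iD^i$, written in base $D$, the \emph{color word}
$\chi(x_0)\chi(x_1)\chi(x_2)\cdots$. List the integers in lexicographic order of
their color words, breaking ties in any way.

Every such list is $F$-free. Indeed, consider a copy $a+tF$, and write $t=D^it'$
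with $D\nmid t'$. The members of the copy have the same digits in the places
below $i$, and the $i$th digit of $a+tf$ is $a_i+t'f$ modulo $D$. In particular,
the color words of the two extreme members $a$ and $a+tD$ agree in places
$0,\dots,i$. Since $\chi$ is separating, the color word of some other member
first differs from theirs in place $i$. That member is listed before both extremes
or after both, so the copy is not monotone.

Let $B(x)$ be the set of integers in $\{0,\dots,n-1\}$ with the same color word
as $x$. We have constructed $\prod|B|!$ permutations, where the product is over
the distinct sets $B=B(x)$. As $h!\ge(h/e)^h$, we get
\begin{equation}\label{eq:ties}
\log\theta_F(n)\ge\sum_{x=0}^{n-1}\log|B(x)|-n.
\end{equation}
Write $n=\sum_{i=0}^jn_iD^i$ in base $D$, where $j=\lfloor\log_Dn\rfloor$. Cut
$\{0,\dots,n-1\}$ into $n_j$ intervals of length $D^j$, followed by $n_{j-1}$
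intervals of length $D^{j-1}$, and so on. On one of the intervals of length
$D^i$, the lowest $i$ digits vary freely and the others are fixed. Hence
$|B(x)|\ge w(x_0)\cdots w(x_{i-1})$ on that interval, and it contributes at least
$iD^i\gamma\log D$ to the sum in~\eqref{eq:ties}. Finally,
$$
\sum_{i=0}^j i\,n_iD^i\ge jn-(D-1)D^j\sum_{h\ge1}hD^{-h}
=jn-\frac{D^{j+1}}{D-1}\ge(j-2)n\ge(\log_Dn-3)n.
$$
Thus $\log\theta_F(n)\ge\gamma n\log(n/D^3)-n$.
\end{proof}

We turn to the upper bound for three-element sets. Sharma's bound for $\theta_3$
rests on the near-separation of the odd and even entries of a 3AP-free
permutation. We will not need a structure theorem of this kind. Instead, we
reveal the permutation one entry at a time, and show that each entry can be
specified with a bounded number of bits on average.

In the next two lemmas, $F=\{0,r,r+s\}$ with $r$ and $s$ coprime positive
integers, so $D=r+s$. Call $x\in[n]$ a \emph{pivot} of a set $S\subseteq[n]$ if
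$$
x-rt\in S\quad\Longleftrightarrow\quad x+st\in S
$$
for every integer $t\ge1$ with $x-rt,\,x+st\in[n]$. In an $F$-free permutation,
every entry $x$ is a pivot of the set $S_x$ of entries preceding it, for otherwise
the copy $\{x-rt,x,x+st\}$ would be monotone for some $t$.

To keep away from the ends of $[n]$, fix an integer $m\ge1$ and an interval
$[\alpha,\beta]$ of at most $m$ integers such that
\begin{equation}\label{eq:room}
\alpha-2Dm\ge1\qquad\text{and}\qquad\beta+2Dm\le n.
\end{equation}
Let $\Lambda$ be the intersection of $[\alpha,\beta]$ with a residue class modulo
$rs$. Two pivots in $\Lambda$ force a set to be locally periodic on a residue
class.

\begin{lemma}\label{lem:period}
Let $u<v$ be pivots of $S$ lying in $\Lambda$. Then $q=D(v-u)/s$ is a multiple of
$r$, the number $\bar q=D(v-u)/r$ is a multiple of $s$, and
\begin{align*}
\one_S(y)&=\one_S(y-q)&&\text{if $y\equiv v\pmod r$ and $\alpha-m\le y<v$,}\\
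\one_S(y)&=\one_S(y+\bar q)&&\text{if $y\equiv u\pmod s$ and $u<y\le\beta+m$.}
\end{align*}
\end{lemma}

\begin{proof}
Write $v-u=rsh$, so that $q=rDh$ and $\bar q=sDh$. For the first identity, write
$y=v-rt$ with $1\le t\le2m$, and put $z=v+st$. Then
$$
z=u+s(t+rh)\qquad\text{and}\qquad y-q=u-r(t+rh).
$$
The numbers $y$, $z$, and $y-q$ lie in $[n]$ by~\eqref{eq:room}, since
$z\le\beta+2sm$ and $y-q\ge\alpha-(D+1)m$. The pivot $v$ gives
$\one_S(y)=\one_S(z)$, and the pivot $u$ gives $\one_S(z)=\one_S(y-q)$. The second
identity follows by reflecting $[n]$, which exchanges $r$ and $s$.
\end{proof}

Given an $F$-free permutation and an entry $x\in\Lambda$, list the pivots of
$S_x$ in $\Lambda$ in increasing order. The list contains $x$. Let the
\emph{depth} $L(x)\ge1$ be the position of $x$ in this list, counted from the
nearer end.

The next lemma is the heart of the upper bound. A deep entry has close pairs of
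pivots on both sides, so its set of predecessors has short periods. Two nested
sets with short periods cannot differ in just a few places, and so deep entries
must be rare.

\begin{lemma}[Depth]\label{lem:depth}
In every $F$-free permutation of $[n]$, we have
$\prod_{x\in\Lambda}L(x)\le e^{4Dm}$.
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge2$, put $Q=Dm/(\ell-1)$, and call $x\in\Lambda$
\emph{deep} if $L(x)\ge\ell$. If $x$ is deep, then $S_x$ has at least $\ell$
pivots in $\Lambda\cap[x,\beta]$, and two of them are within $m/(\ell-1)$ of each
other. By Lemma~\ref{lem:period}, there is a positive multiple $q\le Q$ of $r$
such that
\begin{equation}\label{eq:left}
\one_{S_x}(y)=\one_{S_x}(y-q)
\qquad\text{if $y\equiv x\pmod r$ and $\alpha-m\le y\le x$.}
\end{equation}
In the same way, the pivots in $\Lambda\cap[\alpha,x]$ give a positive multiple
$\bar q\le Q$ of $s$ such that
\begin{equation}\label{eq:right}
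\one_{S_x}(y)=\one_{S_x}(y+\bar q)
\qquad\text{if $y\equiv x\pmod s$ and $x\le y\le\beta+m$.}
\end{equation}

Let $x$ and $x'$ be deep, with $x$ preceding $x'$ in the permutation. We will
show that
\begin{equation}\label{eq:gap}
\bigl|(S_{x'}\setminus S_x)\cap[\alpha-m,\beta+m]\bigr|\ge\ell/D.
\end{equation}
The function $g=\one_{S_{x'}}-\one_{S_x}$ takes values in $\{0,1\}$, and $g(x)=1$.

Suppose first that $x<x'$, and let $q$ and $q'$ be the periods given
by~\eqref{eq:left} for $x$ and $x'$. Note that $x\equiv x'\pmod r$. If
$y\equiv x\pmod r$ and $\alpha-m+Q\le y\le x$, then
$$
g(y)+g(y-q-q')=g(y-q)+g(y-q').
$$
Indeed, $\one_{S_x}$ satisfies this identity by~\eqref{eq:left} at $y$ and
$y-q'$, while $\one_{S_{x'}}$ satisfies it by its own version of~\eqref{eq:left}
at $y$ and $y-q$. Therefore $g(y)=1$ implies that $g(y-q)=1$ or $g(y-q')=1$.
Starting from $x\ge\alpha$, we can take $\lfloor m/Q\rfloor$ such steps to the
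left, since each has length at most $Q$. This gives
$$
\lfloor m/Q\rfloor+1=\lfloor(\ell-1)/D\rfloor+1\ge\ell/D
$$
points of $[\alpha-m,x]$ at which $g=1$. If $x>x'$, the same argument
with~\eqref{eq:right} gives as many such points in $[x,\beta+m]$. This
proves~\eqref{eq:gap}.

Let $N_\ell$ be the number of deep entries, and take them in their order of
appearance. The sets $S_{x'}\setminus S_x$ for successive deep entries $x,x'$ are
disjoint, and $[\alpha-m,\beta+m]$ contains at most $3m$ integers. Hence
$N_\ell\le1+3Dm/\ell$. As $N_\ell=0$ for $\ell>m$, we have $N_\ell\le4Dm/\ell$ in
all cases. Consequently
$$
\sum_{x\in\Lambda}\log L(x)=\sum_{\ell\ge2}N_\ell\log\frac\ell{\ell-1}
\le\sum_{\ell\ge2}\frac{4Dm}{\ell(\ell-1)}=4Dm,
$$
as required.
\end{proof}

It remains to choose the colorings for Lemma~\ref{lem:ties}, and to turn
Lemma~\ref{lem:depth} into a count.

\begin{proof}[Proof of the theorem]
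(a) Suppose that $|F|\ge4$. Give the residues $0$ and $1$ a common color, and
give each other residue modulo $D$ a color of its own. To see that this coloring
is separating, suppose that $a+tF$ is monochromatic modulo $D$. If it consists of
one residue, then $tf\equiv0$ for all $f\in F$, and $t\equiv0$ because
$\gcd F=1$. Otherwise it equals $\{0,1\}$, so $t(f-f')\equiv1$ for some
$f,f'\in F$, and $t$ is invertible. But $F$ occupies $|F|-1\ge3$ residues modulo
$D$, and then so does $a+tF$, which is absurd. Lemma~\ref{lem:ties} therefore
applies with $\gamma=(2/D)\log_D2>0$.

Now let $p<k$ be an odd prime, so that $\theta_k(n)\ge\theta_{p+1}(n)$. Take
$F=\{0,1,\dots,p\}$, and use one color for the residue $0$ and a second color for
all other residues modulo $p$. This coloring is separating, since $a+tF$ covers
every residue when $t\not\equiv0$, and it has $\gamma=(1-1/p)\log_p(p-1)$. For
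$p=3$ we have $\gamma=\frac23\log_32>0.42$ and $27^\gamma e=4e<11$, which gives
the stated bound on $\theta_4(n)$.

(b) Suppose that $|F|=3$. The lower bound follows by induction on $n$, as
in~\cite{DEGS,Geneson}. For $n\ge2$, split $[n]$ into its $j\ge2$ nonempty residue
classes modulo $D$, of sizes $n_1,\dots,n_j$. Put each class in an $F$-free order,
and concatenate the classes in any order. A copy $a+tF$ with $D\mid t$ lies in
one class. Any other copy has its extremes in one class and its middle member in
another. Thus the result is $F$-free, and
$\theta_F(n)\ge j!\prod_i\theta_F(n_i)\ge2^{j-1}\prod_i2^{n_i-1}=2^{n-1}$.

For the upper bound, let $n\ge8D$, and put $b=\lfloor n/4\rfloor$ and
$m=\lfloor n/(8D)\rfloor$. Call $[1,b]$ and $[n-b+1,n]$ the \emph{outer parts}.
Since $m\ge n/(16D)$, we can cut $[b+1,n-b]$ into at most $16D$ intervals of at
most $m$ integers. Each satisfies~\eqref{eq:room}, because $2Dm\le b$. Splitting
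these intervals into residue classes modulo $rs\le D^2$ gives at most $16D^3$
\emph{inner parts} $\Lambda$. Measure the depth of each inner entry within its own
part. By Lemma~\ref{lem:depth}, the product of all the depths in an $F$-free
permutation is at most
$$
\exp(4Dm\cdot16D^3)\le M,\qquad\text{where }M=\exp(8D^3n).
$$

Record the following data about the permutation: the orders it induces on the two
outer parts; the part containing each successive entry; and, for each successive
inner entry, its depth and the end of the list of pivots from which that depth is
counted. These data determine the permutation. Indeed, suppose that we have
recovered an initial segment, with underlying set $S$. We know the part containing
the next entry. If it is an outer part, the entry is its first unused element in
the recorded order. If it is an inner part $\Lambda$, we compute the pivots of $S$
in $\Lambda$ and count from the recorded end.

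There are at most $\theta_F(b)^2$ choices for the outer orders, $(16D^3+2)^n$ for
the sequence of parts, and $2^n$ for the sequence of ends. The number of sequences
of $N=n-2b$ positive integers with product at most $M$ is at most
$$
\sum_{L_1,\dots,L_N\ge1}\Bigl(\frac M{L_1\cdots L_N}\Bigr)^2
=M^2\Bigl(\frac{\pi^2}6\Bigr)^N\le2^nM^2.
$$
Therefore
$$
\theta_F(n)\le K^n\,\theta_F(\lfloor n/4\rfloor)^2,
\qquad\text{where }K=4(16D^3+2)e^{16D^3}.
$$
For $n<8D$ we have $\theta_F(n)\le n^n\le K^{2n}$. Induction now gives
$\theta_F(n)\le K^{2n}$ for all $n$.
\end{proof}

\medskip
\noindent
The permutations counted in part (a) are easy to write down. For 4APs and $n=9$,
adding one to every entry in Lemma~\ref{lem:ties} gives the blocks
$$
1\ \mid\ 4,7\ \mid\ 2,3\ \mid\ 5,6,8,9,
$$
each of which may be rearranged freely. For $n=3^j$ there are $\binom ji$ blocks
of size $2^i$.

Goh and Zhao also raised the counting problem for orderings of $\ZZ/n\ZZ$, with
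progressions taken modulo $n$. When $n$ is a power of $3$, the proof of
Lemma~\ref{lem:ties} works unchanged modulo $n$, and gives $n^{\Theta(n)}$
orderings with no 4AP. For arbitrary $n$, list $1,\dots,\lceil n/2\rceil$ in any
4AP-free order, and then the rest of $[n]$ in a fixed 3AP-free order. Integers
$x,y,z$ in the same half satisfy $|x-2y+z|<n$, so they form a progression modulo
$n$ only if they form one in $\ZZ$. A progression modulo $n$ occurring as a
subsequence thus has at most three terms in the first half and at most two in the
second. Hence, for every fixed $k\ge6$, the group $\ZZ/n\ZZ$ has at least
$\theta_4(\lceil n/2\rceil)=n^{\Theta(n)}$ orderings with no $k$AP.

\section*{Declaration of AI usage}
The results and the text of this paper were produced by Claude, an AI model. The
proofs have not been checked by a proof assistant.

\end{document}
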